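\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\pos}{\mathbf 1_{(0,\infty)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\title{A correspondence principle for spectral projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We identify the semiclassical limit of the algebra generated by finitely many spectral projections of Berezin--Toeplitz operators, on a closed K\"ahler manifold of any dimension. We assume a generic condition on the classical domains and a condition on the spectrum near the thresholds. The norm of every polynomial in the projections is then governed by two explicit families of models: Hardy projections along the characteristics of the boundaries, and representations of a nilpotent group selected by the iterated Poisson brackets. Applications include the large spin limit of Tsirelson's precession problem and the commutator of two tangent spherical caps.
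\end{abstract}
\tableofcontents

\section{Introduction}
Let $J_x,J_y,J_z$ be the spin operators of the irreducible $n$-dimensional representation of $SU(2)$. Continuous functions of $J_x/n$ and $J_z/n$ commute in the limit $n\to\infty$, but Shabtai \cite{Sh1} proved that
\[ \big\Vert[\pos(J_x),\pos(J_z)]\big\Vert\longrightarrow \tfrac12 .\]
He viewed this as a test of the correspondence principle for discontinuous observables, and left open whether such a commutator has any classical counterpart. We construct this counterpart, for any number of observables and in any dimension.

Let $(M,\omega)$ be a closed connected quantizable K\"ahler manifold of dimension $2d$. Let $T=T_\hbar$, $\hbar=1/k$, be its Berezin--Toeplitz quantization. Fix real functions $f_1,\dots,f_m\in C^\infty(M)$, with Hamiltonian flows $\phi_j^\tau$ and non-empty zero sets $Y_j$. Put
\[ A_j=T(f_j+\hbar g_{j,\hbar}),\qquad P_j=\sigma_j(A_j/\hbar),\]
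where the $g_{j,\hbar}$ are real and bounded in $C^\infty(M)$. The main case is $\sigma_j=\pos$, in which $P_j$ is the spectral projection associated with the domain $\{f_j>0\}$. We make two assumptions.
\begin{itemize}
\item[(A)] Zero is a regular value of each $f_j$. There is $r\ge1$ such that for $i\ne j$ and $x\in Y_i$, the function $\tau\mapsto f_j(\phi_i^\tau x)$ vanishes to order at most $r$ at $\tau=0$.
\item[(B)] For each $j$, one of the following holds.
\begin{itemize}
\item[(B1)] $\sigma_j=\pos$, and there is $c>0$ such that for every small $\hbar$, one of the intervals $(0,c\hbar)$, $(-c\hbar,0]$ contains no eigenvalue of $A_j$.
\item[(B2)] $\sigma_j=\pos$ and $d=1$. Either $Y_j$ is connected, or for some $K$ and every small $\hbar$ the interval $(0,\hbar^K)$ contains no eigenvalue of $A_j$.
\item[(B3)] $\sigma_j$ is real and continuous, with limits $0$ at $-\infty$ and $1$ at $+\infty$, and the non-periodic points of $\phi_j^\tau$ are dense in $Y_j$.
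\end{itemize}
\end{itemize}
Condition (A) is generic, by jet transversality. It allows multiple intersections and tangencies. Condition (B1) holds for spin operators with any threshold, and whenever the spectrum lies in an arithmetic progression with step comparable to $\hbar$. On a surface, (B2) holds for almost every threshold, by the Borel--Cantelli lemma with $K=3$. For $d\ge2$ the dynamical condition in (B3) is generic \cite{Rob}.

The classical object consists of two families of $m$-tuples of operators.

\medskip\noindent\textbf{Boundary models.} For $x\in Y_i$, define operators on $L^2(\RR,d\tau)$ by
\[ Q^{i,x}_i=\sigma_i\big(-i\,\tfrac{d}{d\tau}\big),\qquad Q_j^{i,x}=\pos\big(f_j(\phi_i^\tau x)\big)\quad(j\ne i).\]

\noindent\textbf{Local models.} Let $\mathfrak f$ be the free real Lie algebra on $e_1,\dots,e_m$. For $t\in(0,1]^m$, let $a\mapsto F_{t,a}$ be the homomorphism from $\mathfrak f$ to the Poisson algebra $C^\infty(M)$ which sends $e_j$ to $t_jf_j$. Let $\Gamma$ be the set of functionals of the form
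\[ \xi(a)=\lim_{\nu\to\infty}\frac{F_{t_\nu,a}(x_\nu)}{\hbar_\nu}\quad(a\in\mathfrak f),\qquad x_\nu\in M,\quad t_\nu\to0,\quad\hbar_\nu\to0^+ .\]
Every $\xi\in\Gamma$ vanishes on brackets of length greater than $r+1$ (Lemma \ref{long}). Kirillov's orbit method therefore assigns to $\xi$ an irreducible representation $\pi_\xi$ of a nilpotent group. Put $B_j^\xi=-i\,d\pi_\xi(e_j)$. Whenever all the $B_j^\xi$ are injective, define
\[ Q_j^\xi=\pos(B_j^\xi).\]
For example, $t_j=\hbar$ and a point off the boundaries give the scalars $\pos(f_j(x))$. At a point where $f_1=f_2=0$ and $\{f_1,f_2\}\ne0$, the choice $t_1=t_2=\sqrt\hbar$ gives the position and momentum operators.

\medskip
Let $Q=(Q_1,\dots,Q_m)$ be the direct sum of all boundary and local models. It involves neither $\hbar$ nor the complex structure. Our main result is the following.

\begin{theorem}\label{main} Assume (A) and (B). For every polynomial $w$ in $m$ non-commuting variables,
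\[ \limsup_{\hbar\to0}\Vert w(P_1,\dots,P_m)\Vert=\Vert w(Q_1,\dots,Q_m)\Vert.\]
If $\omega$ and the $f_j$ are real-analytic, then the upper limit is a limit.
\end{theorem}

Thus $P_j\mapsto Q_j$ is an isomorphism from the $C^*$-algebra generated by the sequences $P_j$, modulo sequences tending to zero, onto $C^*(1,Q_1,\dots,Q_m)$. In the analytic case, apply the theorem to polynomials in a self-adjoint $w$. It follows that the spectrum of $w(P)$ converges to that of $w(Q)$ in the Hausdorff metric.

\subsection{Consequences of Theorem \ref{main}}
The results of this part are proved in Section \ref{misc}. For curves in general position on a surface, the classical object is a finite list of singular integral operators.

\begin{corollary}\label{surf} Let $d=1$, and assume (B). Suppose that the $Y_j$ are regular level sets, that they are pairwise transverse, and that no three of them meet. For a component $\gamma$ of $Y_i$, parametrized by the flow, let $Q_i^\gamma$ be the Cauchy--Szeg\H o projection on $L^2(\gamma)$. For $j\neq i$, let $Q_j^\gamma$ be multiplication by the indicator of $\gamma\cap\{f_j>0\}$. Then $\lim_{\hbar\to0}\Vert w(P)\Vert=\max_\gamma\Vert w(Q^\gamma)\Vert$.
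\end{corollary}

Tsirelson \cite{Ts} asked how often the coordinate of a harmonic oscillator can be positive at $K$ equally spaced times. Zaw, Aw, Lasmar and Scarani \cite{ZALS} posed the same problem for a precessing spin, and their numerics suggested the following. Here $X,\Xi$ are the position and momentum operators on $L^2(\RR)$.

\begin{corollary}\label{prec} Let $K\ge3$ be odd, and let $\theta_l=2\pi l/K$. Then
\[ \lim_{n\to\infty}\Big\Vert\sum_{l=1}^K\pos(\cos\theta_l\,J_x+\sin\theta_l\,J_y)\Big\Vert=\Big\Vert\sum_{l=1}^K\pos(\cos\theta_l\,X+\sin\theta_l\,\Xi)\Big\Vert.\]
The same holds if the step function is given any value in $[0,1]$ at zero.
\end{corollary}

The last result describes the transition observed numerically in \cite{Sh1}, including the critical point.

\begin{corollary}\label{airy} Let $C_{n,a}=[\pos(J_x-an/2),\pos(J_z-an/2)]$, where $0\le a<1$. Let $\lambda_0$ be the largest eigenvalue of the Airy kernel $\int_0^\infty \mathrm{Ai}(y+s)\mathrm{Ai}(y'+s)\,ds$ on $L^2(0,\infty)$. Then
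\[ \lim_{n\to\infty}\Vert C_{n,a}\Vert=\begin{cases}1/2,&a<1/\sqrt2,\\ \sqrt{\lambda_0(1-\lambda_0)},&a=1/\sqrt2,\\0,&a>1/\sqrt2.\end{cases}\]
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{main}}
The proof appears in Section \ref{proof}, and its ingredients are established afterwards. In Section \ref{logs} we show that $\log(\hbar+|A_j|)$ has a uniformly bounded commutator with every $P_i$. As a result, the norm of $w(P)$ is nearly attained on vectors for which each $|A_j|$ has a definite order of magnitude $\hbar/t_j$.

If all the $t_j$ tend to zero, the operators $t_jA_j/\hbar$ generate a representation of a nilpotent group in the limit. Its irreducible constituents are identified in Section \ref{support}. If some $t_i$ does not tend to zero, the vectors see the whole flow of $f_i$. This case is treated in Section \ref{boundary}.

\subsection{Earlier work}
Shabtai extended \cite{Sh1} to polynomials in two spin projections \cite{Sh2}, and to pairs of projections arising from integrable systems \cite{Sh3}. These results show that a universal upper bound for two projections is attained in the limit. For three projections, and for tangent domains, the limit depends on the geometry, and it is the upper bound that requires new arguments. We know of no earlier general result in these cases.

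Several ideas are borrowed. The overall strategy is that of limit operators \cite{RRS}. The set $\Gamma$ is a multi-parameter semiclassical version of the cone of Helffer and Nourrigat \cite{HN}, whose conjecture on maximal hypoellipticity was proved in \cite{AMY}. The logarithmic commutator bound is modeled on \cite{CRW}. Its proof uses the smoothing argument of \cite{RS,CNSW} (see also \cite{St}). The upper bounds in Sections \ref{support} and \ref{boundary} use transference in the spirit of \cite{CW}.

\section{Preliminaries}
The letters $C,c,\delta$ denote positive constants, independent of $\hbar$, which may change from line to line. By uniform approximation in (B3), we may assume that every $\sigma_j$ equals $\pos$ outside a compact interval.

\subsection{Prequantization}
Let $L$ be the prequantum bundle, with curvature $-i\omega$. Let $\Pi$ be the projection from $L^2(M,L^k)$ onto the space $\HH_\hbar$ of holomorphic sections, so that $T(F)=\Pi F|_{\HH_\hbar}$. Our signs are $\iota_{X_F}\omega=-dF$ and $\{F,F'\}=X_FF'$. We use the following standard estimates \cite{BMS,Ch,LF}. Uniformly on bounded subsets of $C^\infty(M)$,
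\begin{equation}\label{bt} T(F)T(F')=T(FF')+O(\hbar),\qquad \tfrac i\hbar[T(F),T(F')]=T(\{F,F'\})+O(\hbar).\end{equation}
In particular $\Vert(1-\Pi)F\Pi\Vert=O(\sqrt\hbar)$. Moreover,
\begin{equation}\label{horm} \Vert(1-\Pi)s\Vert\le C\sqrt\hbar\,\Vert\bar\partial s\Vert\ \ (s\text{ smooth}),\qquad \sqrt\hbar\,\Vert\nabla s\Vert\le C\Vert s\Vert\ \ (s\in\HH_\hbar).\end{equation}

The prequantum operator is $\hat F=F-i\hbar\nabla_{X_F}$. The map $F\mapsto i\hat F/\hbar$ is an exact Lie algebra homomorphism. The unitary $e^{i\hat F/\hbar}$ is the pull-back by a connection-preserving lift of the time-one flow of $F$.

\begin{lemma}\label{pre} $\Vert(\hat F-T(F))\Pi\Vert\le C\hbar\Vert F\Vert_{C^2}$. Hence, by Duhamel's formula, $\Vert (e^{i\hat F/\hbar}-e^{iT(F)/\hbar})\Pi\Vert\le C\Vert F\Vert_{C^2}$.\end{lemma}
\begin{proof} For holomorphic $s,s'$, integration by parts gives $\langle\nabla_{X_F}s,s'\rangle=-\int\operatorname{div}(X_F^{1,0})\,(s,s')$. This bounds $\Pi(\hat F-F)\Pi$. For every vector field $Z$ we have $[\nabla_Z,\hat F]=-i\hbar\nabla_{[Z,X_F]}$. Hence $\Vert\bar\partial\hat Fs\Vert\le C\hbar\Vert F\Vert_{C^2}\Vert\nabla s\Vert$, and (\ref{horm}) bounds $(1-\Pi)\hat Fs$.\end{proof}

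\subsection{Approximate representations of a nilpotent group}
If a bracket $a\in\mathfrak f$ contains each $e_j$ exactly $\alpha_j$ times, then $F_{t,a}$ is $t^\alpha$ times a fixed function. For a non-zero bracket of length at least two, the multi-index $\alpha$ is \emph{mixed}: it has at least two non-zero entries.

\begin{lemma}\label{long} Suppose that $t\to0$ and $\hbar\to0$ along a sequence, and that $F_{t,a}(x)/\hbar$ stays bounded for all brackets $a$ of length at most $r+1$. Then $t^\alpha/\hbar\to0$ for every mixed $\alpha$ with $|\alpha|>r+1$.\end{lemma}
\begin{proof} Passing to subsequences, we may assume that $t_1$ is the largest entry, and that $t_1/\hbar$ is bounded or tends to infinity. The first case is clear. In the second, $f_1(x)\to0$. By (A), for each $j\ne1$ some $|X_{f_1}^lf_j(x)|$ with $0\le l\le r$ is bounded below. Thus $t_1^rt_j=O(\hbar)$, and $t^\alpha=O(\hbar\,t_1^{|\alpha|-1-r})$.\end{proof}

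Fix $N=2r+2$. Let $\nn$ be the free nilpotent Lie algebra of step $N$ on $e_1,\dots,e_m$, identified as a vector space with the span of the brackets of length at most $N$. Let $G=\exp\nn$. Put
\[ \eta=\max\{t^\alpha/\hbar:\ \alpha\text{ mixed},\ |\alpha|=N+1\},\qquad\varepsilon=\eta+|t|.\]
With the bracket of $\nn$, we have in every $C^l$ norm
\begin{equation}\label{hom}\{F_{t,a},F_{t,b}\}=F_{t,[a,b]}+O(\eta\hbar\,|a||b|).\end{equation}
For $a\in\nn$ define
\[ B(a)=T(F_{t,a})/\hbar,\qquad U(\exp a)=e^{iB(a)},\qquad V(\exp a)=e^{i\hat F_{t,a}/\hbar}.\]

\begin{lemma}\label{approx} There is a polynomial $p$ on $G$ with the following properties.
\begin{itemize}
\item[(i)] Along any smooth path $g$ in $G$, we have $\Vert U(g)^{-1}\dot U(g)-iB(g^{-1}\dot g)\Vert\le\varepsilon p(g)|g^{-1}\dot g|$. Also $\Vert U(g)U(g')-U(gg')\Vert\le\varepsilon p(g)p(g')$.
\item[(ii)] For $g,g'$ in a compact set, $V(g)V(g')=V(gg')W$. Here $W$ is the prequantum time-one map of a time-dependent Hamiltonian which is $O(\eta\hbar)$ in $C^\infty$. For bounded $a,b$, the composition of $F_{t,b}$ with the time-one flow of $F_{t,a}$ is $F_{t,e^{\ad a}b}+O(\eta\hbar)$.
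\end{itemize}
\end{lemma}
\begin{proof} By (\ref{bt}) and (\ref{hom}), $\Vert i[B(a),B(b)]-B([a,b])\Vert\le C\varepsilon|a||b|$. Differentiate $e^{i\theta B(a)}B(e^{-\theta\ad a}b)e^{-i\theta B(a)}$ in $\theta\in[0,1]$. This shows that $e^{-i\theta B(a)}B(b)e^{i\theta B(a)}$ differs from $B(e^{-\theta\ad a}b)$ by at most $\varepsilon|b|$ times a polynomial in $a$. The first claim follows by comparing, for $g=\exp a$, the formulas
\[ U(g)^{-1}\dot U(g)=i\int_0^1e^{-i\theta B(a)}B(\dot a)e^{i\theta B(a)}d\theta,\qquad g^{-1}\dot g=\int_0^1e^{-\theta\ad a}\dot a\,d\theta.\]
Integrating along $g\exp(\theta b)$ gives the second claim. Part (ii) is the same computation in the Poisson algebra. Conjugation is replaced by composition with flows, which are bounded in $C^\infty$, and the only error is that of (\ref{hom}).\end{proof}

We regard $\Gamma$ as a subset of $\nn^*$. It is closed, by Lemma \ref{long} and a diagonal argument. It is invariant under the coadjoint action, by Lemma \ref{approx}(ii).

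The \emph{support} of a representation is the set of irreducible representations weakly contained in it. We need two facts.
\begin{itemize}
\item[(K1)] The map $\xi\mapsto\pi_\xi$ induces a homeomorphism from $\nn^*/G$ onto the unitary dual \cite{Ki,Br}. A separable representation of $G$ is a direct integral of irreducible representations from its support \cite{Di}.
\item[(K2)] Let $\varrho$ be the irreducible representation of a subgroup $H=\exp\hh$ attached to $\chi\in\hh^*$. The support of $\Ind_H^G\varrho$ is the closure of $\{\pi_\xi:\xi|_\hh=\chi\}$ \cite{Ki,CGG}. Induction preserves weak containment \cite{Fe}.
\end{itemize}

\subsection{Ultraproducts}
Fix a free ultrafilter on the values of $\hbar$. Unless stated otherwise, limits are taken along it. Let $\HH$ be the ultraproduct of the spaces $\HH_\hbar$. Bounded sequences of operators act on $\HH$, and we keep the notation $P_j$.

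Call a sequence $t=t_\hbar$ \emph{admissible} if $\varepsilon\to0$. In that case $\pi(\psi)=\lim\int\psi(g)U(g)\,dg$ is a $*$-representation of $L^1(G)$. Its essential subspace $\HH_c$ consists of the vectors $(v_\hbar)$ for which $g\mapsto U(g)v_\hbar$ is asymptotically equicontinuous. On $\HH_c$ we obtain a continuous unitary representation $\pi(g)=\lim U(g)$.

Put $B_j=-i\,d\pi(e_j)$. Then $b(B_j)=\lim b(t_jA_j/\hbar)$ for $b\in C_0(\RR)$. Therefore
\begin{equation}\label{sign} P_j=\pos(B_j)\quad\text{on }\HH_c\ominus\ker B_j.\end{equation}

\begin{lemma}\label{lsc} If $\pi_\xi$ lies in the support of $\pi$ and all the $B_j^\xi$ are injective, then $\Vert w(Q^\xi)\Vert\le\lim\Vert w(P)\Vert$.\end{lemma}
\begin{proof} A vector state of $\pi_\xi$ on the separable algebra $C^*(G)$ is a weak-$*$ limit of vector states of $\pi$ \cite[3.4.1]{Di}. By a diagonal argument in the ultraproduct, it is itself a vector state of $\pi$. So $\pi_\xi$ is a subrepresentation of $\pi$, and (\ref{sign}) applies.\end{proof}

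\section{The proof of Theorem \ref{main}}\label{proof}
Write
\[ E_j(\lambda)=\one_{[-\lambda,\lambda]}(A_j),\qquad u_j=\tfrac12\log(1+A_j^2/\hbar^2).\]
A \emph{Mikhlin family} is a uniformly bounded family of Borel functions $h$ on $\RR$ which are smooth outside a fixed compact interval and satisfy $|y^lh^{(l)}(y)|\le C_l$ there. The first two ingredients are proved in Section \ref{logs}.

\begin{proposition}\label{bmo} For $h$ in a Mikhlin family and all $i,j$, we have $\Vert[u_j,h(A_i/\hbar)]\Vert\le C$.\end{proposition}

\begin{lemma}\label{dich} Let $i\ne j$ and $0<t_j\le t_i\le1$. Then either $\Vert E_i(\hbar/t_i)E_j(\hbar/t_j)\Vert\le Ct_i^\delta$, or $t_i^Nt_j\le t_i\hbar$.\end{lemma}

The next two are proved in Sections \ref{support} and \ref{boundary}. Define $\Psi_\hbar:M\to\nn^*$ by $\Psi_\hbar(x)(a)=F_{t,a}(x)/\hbar$.

\begin{proposition}\label{supp} Let $t$ be admissible.
\begin{itemize}
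\item[(i)] The support of $\pi$ is contained in $\{\pi_\xi:\xi\in\Gamma\}$.
\item[(ii)] If $\xi=\lim\Psi_\hbar(x_\hbar)$ for some $x_\hbar\in M$, then $\pi_\xi$ lies in the support of $\pi$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{flow} Let $\HH^i\subset\HH$ be the closure of the set of vectors with $\Vert A_iv_\hbar\Vert=O(\hbar)$. It is invariant under all the $P_j$, and $\Vert w(P)|_{\HH^i}\Vert=\sup_{x\in Y_i}\Vert w(Q^{i,x})\Vert$.\end{proposition}

We first localize a maximizing vector.

\begin{lemma}\label{loc} Given $\kappa>0$ there is $C_\kappa$ with the following property. For each $\hbar$ there are a unit vector $v$ and numbers $c_j\ge0$ such that $\Vert w(P)v\Vert\ge\Vert w(P)\Vert-\kappa$ and $\Vert(u_j-c_j)v\Vert\le C_\kappa$ for all $j$.\end{lemma}
\begin{proof} Let $v_0$ be a unit vector at which $w(P)$ attains its norm. Put $\Theta(\theta)=e^{i\theta_1u_1}\cdots e^{i\theta_mu_m}$. Take $\chi\in C_c^\infty(\RR^m)$ with $\Vert\chi\Vert_2=1$, supported in $|\theta|\le\rho\le1$. For $c\in\RR^m$ let
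\[ v_c=(2\pi)^{-m/2}\int\chi(\theta)e^{-ic\cdot\theta}\Theta(\theta)v_0\,d\theta .\]
Proposition \ref{bmo} gives $\Vert[w(P),\Theta(\theta)]\Vert\le C\rho$ and $\Vert[u_j,e^{i\theta_iu_i}]\Vert\le C$. By Plancherel's theorem,
\begin{gather*}\int\Vert v_c\Vert^2dc=1,\qquad\int\Vert w(P)v_c\Vert^2dc\ge\Vert w(P)\Vert^2-C\rho,\\ \sum_j\int\Vert(u_j-c_j)v_c\Vert^2dc=\sum_j\int\Vert(u_j+i\partial_{\theta_j})(\chi\Theta)v_0\Vert^2d\theta\le D_\rho ,\end{gather*}
with $D_\rho$ independent of $\hbar$. Hence for some $c$, the unit vector $v=v_c/\Vert v_c\Vert$ satisfies
\[ \Vert w(P)v\Vert^2-\frac\rho{D_\rho}\sum_j\Vert(u_j-c_j)v\Vert^2\ge\Vert w(P)\Vert^2-(C+1)\rho.\]
For small $\rho$ this gives both claims. Since $u_j\ge0$, a negative $c_j$ may be replaced by $0$.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} Choose the ultrafilter so that $\Vert w(P)\Vert$ tends to its upper limit. Take $v=(v_\hbar)$ and $c_j$ from Lemma \ref{loc}, and put $t_j=e^{-c_j}$. It suffices to show that $\Vert w(P)v\Vert\le\Vert w(Q)\Vert$ in $\HH$. If $\lim t_i>0$ for some $i$, then $v\in\HH^i$ and Proposition \ref{flow} applies. So assume that $t\to0$.

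Let $\KK$ be the closure of the set of vectors for which all the $\Vert(u_j-c_j)v'_\hbar\Vert$ are bounded. For such a vector, the spectral measures of $t_jA_j/\hbar$ are tight in $\RR\setminus\{0\}$.

We check that $t$ is admissible. Say $t_1$ is the largest entry. By tightness of $v$, there is a fixed $R$ with $\Vert E_1(R\hbar/t_1)E_j(R\hbar/t_j)\Vert\ge\frac12$ for $j\neq1$. Lemma \ref{dich}, applied to $t_1/R$ and $t_j/R$, gives $t_1^Nt_j/\hbar\le R^Nt_1$. Hence $\eta\to0$.

Every element near the identity of $G$ is a product of a bounded number of elements $\exp(\theta e_j)$ with small $\theta$. Tightness and Lemma \ref{approx} therefore give $\KK\subset\HH_c$. Tightness also shows that $\KK$ is orthogonal to each $\ker B_j$.

For $b\in C_c^\infty(\RR)$, the functions $b(t_jy)$ form a Mikhlin family. By Proposition \ref{bmo}, $\KK$ is invariant under $b(B_j)$, hence under $G$. By (K1) and Proposition \ref{supp}(i), the cyclic subrepresentation generated by $v$ is a direct integral of representations $\pi_\xi$ with $\xi\in\Gamma$. The $B_j$ are injective on it, so the $B_j^\xi$ are injective for almost all $\xi$. By (\ref{sign}), $w(P)$ acts there as the direct integral of the $w(Q^\xi)$. This proves the upper bound.

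\emph{Lower bound.} Proposition \ref{flow} holds for every ultrafilter, so each boundary model bounds $\liminf\Vert w(P)\Vert$ from below. Let $\xi\in\Gamma$ define a local model. We may round the defining numbers $\hbar_\nu$ to the form $1/k$, and choose an ultrafilter containing them. The sequence $t_\nu$ is admissible by Lemma \ref{long}. Proposition \ref{supp}(ii) and Lemma \ref{lsc} give $\Vert w(Q^\xi)\Vert\le\limsup\Vert w(P)\Vert$.

In the analytic case, the set of $(x,t,\hbar,\xi')$ with $t_j,\hbar\in(0,1)$ and $\hbar\xi'(a)=F_{t,a}(x)$ for all $a\in\nn$ is semianalytic. Its closure contains a point $(x_0,0,0,\xi)$. The curve selection lemma provides a continuous curve in the set tending to this point, and along it $\hbar$ takes all small values. So the preceding argument applies to every ultrafilter, and bounds the lower limit.
\end{proof}

\section{Commutators with the logarithm}\label{logs}
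Throughout this section $i\ne j$. Fixed constant factors in the radii of spectral windows, or in the range of $\tau$, affect only the constants in the estimates.

\subsection{An uncertainty principle}
\begin{lemma}\label{unc} For $\hbar^{1/N}\le\tau\le1$, we have $\Vert E_i(\hbar/\tau)E_j(\tau^{r+1})\Vert\le C\tau^\delta$.\end{lemma}
\begin{proof} We may assume that $\tau$ is small. Let $s,s'$ be unit vectors in the ranges of the first and second projections. Since $\sqrt\hbar\le\tau^{r+1}$, we have $\Vert f_js'\Vert\le C\tau^{r+1}$ and $\Vert f_is\Vert\le C\tau$. For a small fixed $c_0$, let
\[ \Omega=\{|f_i|\le c_0,\ |f_j|\le\tau^{r+1/2}\}.\]
By Chebyshev's inequality, $|\langle s,s'\rangle|\le\Vert\one_\Omega s\Vert+C\tau^{1/2}$.

Choose $\beta(y)=\int_{-1}^1\check\beta(\theta)e^{i\theta y}d\theta$ with $\check\beta$ bounded and $\beta\ge1$ on $[-1,1]$. Then $s=\beta(\tau A_i/\hbar)s''$ with $\Vert s''\Vert\le1$. By Lemma \ref{pre},
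\[ s=\int_{-1}^1\check\beta(\theta)e^{i\theta\tau\hat f_i/\hbar}s''\,d\theta+O(\tau).\]
The Cauchy--Schwarz inequality and the invariance of volume give
\[ \Vert\one_\Omega s\Vert^2\le C\sup_x\big|\{|\theta|\le1:\phi_i^{\theta\tau}x\in\Omega\}\big|+C\tau^2.\]
Suppose that $|f_i(x)|\le c_0$. By (A), for some $l\le r$ the $l$-th derivative of $\theta\mapsto f_j(\phi_i^{\theta\tau}x)$ has modulus at least $c\tau^l$ on $[-1,1]$. If $l=0$, the set above is empty. Otherwise van der Corput's sublevel set estimate bounds its measure by $C(\tau^{r+1/2-l})^{1/l}\le C\tau^{1/(2r)}$.\end{proof}

\begin{proof}[Proof of Lemma \ref{dich}] The second alternative holds if $t_i<\hbar^{1/N}$ or if $t_j<\hbar t_i^{-r-1}$. Otherwise Lemma \ref{unc} applies with $\tau=t_i$.\end{proof}

\subsection{Almost orthogonality}
\begin{lemma}\label{three} For $b$ in a bounded subset of $C_c^\infty(\RR)$, $\lambda,\mu\ge\hbar$ and $R\ge1$,
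\[ \Vert(1-E_j(R\lambda))\,b(A_i/\mu)\,E_j(\lambda)\Vert\le CR^{-\delta}.\]\end{lemma}
\begin{proof} Replacing $(\lambda,R)$ by $(\sqrt R\lambda,\sqrt R)$, we may assume that $\lambda\ge R\hbar$. We may also assume that $R\lambda\le\Vert A_j\Vert\le C$. Put $t_i=\hbar/\mu$ and $t_j=\hbar/\lambda\le1/R$.

If $t_i\ge R^{-1/N}$, then Lemma \ref{unc} with $\tau=R^{-1/N}$ bounds $b(A_i/\mu)E_j(\lambda)$. So let $\max(t_i,t_j)\le R^{-1/N}$. The first alternative of Lemma \ref{dich} again finishes the proof. In the second, Lemma \ref{approx} holds for the group $G$ on the two generators $e_i,e_j$, with $\varepsilon\le CR^{-1/N}$.

Take $b_0\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. Put $S=b(A_i/\mu)b_0(A_j/\lambda)$, $Z=SS^*$ and $E=1-E_j(R\lambda)$. The $C^*$-identity gives $\Vert ES\Vert^2\le\Vert EZ\Vert$ and $\Vert EZ^q\Vert^2\le\Vert EZ^{2q}\Vert$. It therefore suffices to bound $EZ^q$ for one fixed power of two $q$. By Fourier inversion and Lemma \ref{approx},
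\[ Z^q=\int U(\gamma(\theta))\,\varkappa(\theta)\,d\theta+O(\varepsilon),\qquad\gamma(\theta)=\exp(\theta_1e_i)\exp(\theta_2e_j)\exp(\theta_3e_i)\cdots,\]
where $\varkappa$ lies in a bounded set of Schwartz functions. Since $e_i,e_j$ generate the Lie algebra, for large $q$ the polynomial map $\gamma$ has a maximal Jacobian minor $J\not\equiv0$.

We claim that left translation by $\exp(\tau e_j)$ changes the measure $\gamma_*(\varkappa\,d\theta)$ by $O(|\tau|^\delta)$ in total variation. Split $\varkappa=\varkappa_1+\varkappa_2$, where $\varkappa_1=b_0(J/\rho)\varkappa$. The sublevel set estimate for the polynomial $J$ gives $\Vert\varkappa_1\Vert_1\le C\rho^c$. By Cramer's rule, the generator of the translation lifts through $\gamma$ to a field $\mathcal Z/J$, with $\mathcal Z$ polynomial. The derivative of $\gamma_*(\varkappa_2d\theta)$ along the translation is thus, up to sign, the push-forward of $\operatorname{div}(\varkappa_2\mathcal Z/J)$. Its mass is $O(\rho^{-2})$. Taking $\rho=|\tau|^{1/3}$ proves the claim.

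Using Lemma \ref{approx} again, we obtain $\Vert(e^{i\tau A_j/\lambda}-1)Z^q\Vert\le C(|\tau|^\delta+\varepsilon)$ for $|\tau|\le2$. On the range of $E$, the average of $e^{i\tau A_j/\lambda}$ over $|\tau|\le2/R$ has norm at most $\frac12$. Hence $\Vert EZ^q\Vert\le C(R^{-\delta}+\varepsilon)$.\end{proof}

\begin{proof}[Proof of Proposition \ref{bmo}] The case of equal indices is trivial. Take a smooth dyadic partition of unity $\sum_{p\ge0}\beta_p=1$ on $\RR$. Here $\beta_p$ is supported where $|y|\asymp2^p$ for $p\ge1$, and $\beta_0=1$ near the exceptional interval of the Mikhlin family. Put $\Delta_p=\beta_p(A_j/\hbar)$ and $h_q=(h\beta_q)(A_i/\hbar)$. Fix $p,p'$, and let $S_q=\Delta_ph_q\Delta_{p'}$.

For $q\ge1$, Lemma \ref{three} gives $\Vert S_q\Vert\le C2^{-\delta|p-p'|}$. The same bound holds for $q=0$. Indeed, if $p<p'$ and $\Delta_{p'}\ne0$, then $2^p\hbar\le C2^{p-p'}$, and Lemma \ref{unc} with $\tau=2^{(p-p')/N}$ bounds $\Delta_ph_0$. The case $p>p'$ is symmetric.

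The products $S_qS_{q'}^*$ and $S_q^*S_{q'}$ contain the factors $h_q\Delta_{p'}^2h_{q'}^*$ and $h_q^*\Delta_p^2h_{q'}$. By Lemma \ref{three} with $i,j$ exchanged, they are $O(2^{-\delta|q-q'|})$. Take the geometric mean of the two bounds and apply the Cotlar--Stein lemma. This gives
\[ \Vert\Delta_p\,h(A_i/\hbar)\,\Delta_{p'}\Vert\le C2^{-\delta|p-p'|}.\]
On the range of $\Delta_p$ we have $u_j=p\log2+O(1)$. So $\Delta_p[u_j,h(A_i/\hbar)]\Delta_{p'}$ has norm $O((1+|p-p'|)2^{-\delta|p-p'|})$. For fixed $p-p'$, these operators are mutually orthogonal except for neighbors. Summing over $p-p'$ completes the proof.\end{proof}

\section{The limiting representation}\label{support}
We prove Proposition \ref{supp}. For $x\in M$, define a seminorm on $\nn$ by
\[ q_x(a)=|dF_{t,a}(x)|/\sqrt\hbar .\]
Given points $x=x_\hbar$, we diagonalize $q_x^2$ in an orthonormal basis of $\nn$. Along the ultrafilter, these bases converge and the eigenvalues converge in $[0,\infty]$.

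\subsection{Every constituent is classical}
Fix $\psi\in C_c^\infty(G)$ with support $S$, a unit vector $v\in\HH$, and $0<\vartheta<\Vert\pi(\psi)v\Vert$. We show that $\sup_{\xi\in\Gamma}\Vert\pi_\xi(\psi)\Vert\ge\vartheta$. Since $\Gamma$ is closed and invariant, part (i) then follows from (K1).

Identify the fiber of $L^k$ at $x$ with $\mathbb C$, and put $\zeta_x(g)=(U(g)^{-1}v_\hbar)(x)$. Let $R_a$ denote differentiation along $g\exp(\theta a)$. By Lemmas \ref{pre} and \ref{approx}(i), $R_a\zeta_x(g)$ is the value at $x$ of
\[ -\big(iF_{t,a}/\hbar+\nabla_{X_{F_{t,a}}}\big)U(g)^{-1}v_\hbar ,\]
up to an error which is linear in $a$ and has $L^2(M)$ norm at most $\varepsilon|a|$ times a polynomial in $g$. Together with (\ref{horm}), this gives
\begin{equation}\label{cov}\big|R_a\zeta_x+i\Psi_\hbar(x)(a)\,\zeta_x\big|\le\big(q_x(a)+\varepsilon|a|\big)\,\rho_x ,\end{equation}
where $\int_M\rho_x(g)^2dx$ is bounded by a fixed polynomial in $g$. In particular, the function
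\[ \mathcal N(x)=\int_G\big(|\zeta_x(g)|^2+\rho_x(g)^2\big)e^{-|\log g|^2}dg\]
has bounded integral over $M$.

\emph{Step 1: the choice of a point.} Since $G$ is amenable, there is a compact set $K$ such that $K'=S^{-1}K$ satisfies $\vartheta^2|K'|<\Vert\pi(\psi)v\Vert^2|K|$. By Lemma \ref{approx},
\[ \int_M\Vert\psi*\zeta_x\Vert^2_{L^2(K)}dx\to|K|\,\Vert\pi(\psi)v\Vert^2,\qquad\int_M\Vert\zeta_x\Vert^2_{L^2(K')}dx=|K'|.\]
So for a small fixed $\kappa>0$ there are points $x=x_\hbar$ with
\[ \Vert\psi*\zeta_x\Vert_{L^2(K)}^2>\vartheta^2\Vert\zeta_x\Vert^2_{L^2(K')}+\kappa\mathcal N(x).\]
Divide $\zeta_x$ and $\rho_x$ by $\mathcal N(x)^{1/2}$. Let $\zeta\in L^2_{\rm loc}(G)$ be the weak limit of $\zeta_x$. The functions $\psi*\zeta_x$ converge uniformly on $K$, so
\begin{equation}\label{ratio}\Vert\psi*\zeta\Vert^2_{L^2(K)}\ge\vartheta^2\Vert\zeta\Vert^2_{L^2(K')}+\kappa.\end{equation}
In particular $\zeta\ne0$.

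\emph{Step 2: an affine subspace of $\Gamma$.} We claim that $|\Psi_\hbar(x)(a)|\le C(|a|+q_x(a))$ for all $a$. Otherwise there are $a_\hbar$ with $|a_\hbar|+q_x(a_\hbar)\le1$ and $|\Psi_\hbar(x)(a_\hbar)|\to\infty$. Dividing (\ref{cov}) by this number, we would get $\zeta_x\to0$ as distributions.

By the Hahn--Banach theorem, $\Psi_\hbar(x)=\xi_\hbar+\ell_\hbar$, with $\xi_\hbar$ bounded and $|\ell_\hbar|\le Cq_x$. Put $\xi_0=\lim\xi_\hbar$. Any functional dominated by $Cq_x$ has the form $d\Psi_\hbar(x)y$ with $|y|\le C\sqrt\hbar$. For such $y$, Taylor's formula gives
\[ \Psi_\hbar(\exp_xy)=\Psi_\hbar(x)+d\Psi_\hbar(x)y+O(|t|).\]
Let $\hh_0$ be the span of the limiting basis vectors whose eigenvalues tend to zero. Every element of $\hh_0^\perp$ is a limit of functionals dominated by a fixed multiple of $q_x$. Therefore
\[ \xi_0+\hh_0^\perp\subset\Gamma .\]
Passing to the limit in (\ref{cov}), we also obtain $R_a\zeta=-i\xi_0(a)\zeta$ for $a\in\hh_0$.

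Let $\hh\supset\hh_0$ be the subalgebra of all $a$ for which $R_a\zeta=-i\chi(a)\zeta$ with some $\chi(a)\in\RR$. Then $e^{i\chi}$ is a character of $H=\exp\hh$. Every extension of $\chi$ to $\nn$ lies in $\Gamma$. By (K2), the representation $\Lambda=\Ind_H^Ge^{i\chi}$ satisfies $\Vert\Lambda(\psi)\Vert\le\sup_{\xi\in\Gamma}\Vert\pi_\xi(\psi)\Vert$.

\emph{Step 3: comparison with $\Lambda$.} The function $\zeta$ is a locally square-integrable section of the bundle over $G/H$ on which $\Lambda$ acts, and $\Lambda(\psi)$ is convolution by $\psi$. Put $m_K(gH)=\int_H\one_K(gh)\,dh$, and define $m_{K'}$ similarly. For $\tau>0$ we have $S^{-1}\{m_K>\tau\}\subset\{m_{K'}>\tau\}$. Hence
\[ \int_{\{m_K>\tau\}}|\psi*\zeta|^2\le\Vert\Lambda(\psi)\Vert^2\int_{\{m_{K'}>\tau\}}|\zeta|^2 .\]
Integrating over $\tau$ gives $\Vert\psi*\zeta\Vert_{L^2(K)}\le\Vert\Lambda(\psi)\Vert\,\Vert\zeta\Vert_{L^2(K')}$. By (\ref{ratio}), $\Vert\Lambda(\psi)\Vert\ge\vartheta$. This proves part (i).

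\subsection{Every classical point occurs}
Let $\xi=\lim\Psi_\hbar(x)$, where $x=x_\hbar$. Write $q=q_x$ and $X_a=X_{F_{t,a}}$. Use a bounded family of Darboux charts $y$ centered at $x$, with the metric standard at the center, and the radial gauge for $L$. Let $s$ be the section $(2\pi\hbar)^{-d/2}e^{-|y|^2/4\hbar}$, multiplied by a fixed cutoff.

For $a$ in a bounded set, $X_a$ tends to zero in $C^1$. Its time-one flow therefore moves $x$ by a distance comparable to $\sqrt\hbar\,q(a)$. The derivative of this flow is $o(1)$-close to a complex linear isometry. Since $V$ preserves the connection, $V(\exp a)s$ is bounded by a Gaussian of width $O(\sqrt\hbar)$, and $\sqrt\hbar\,\bar\partial V(\exp a)s$ by $o(1)$ times such a Gaussian. With Lemma \ref{approx}(ii), we get for $g,g'$ in a compact set and $g'^{-1}g=\exp a$,
\begin{equation}\label{gauss}|\langle V(g)s,V(g')s\rangle|\le Ce^{-cq(a)^2},\qquad\hbar\,|\langle\bar\partial V(g)s,\bar\partial V(g')s\rangle|\le o(1)\,e^{-cq(a)^2}.\end{equation}

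Suppose that $a_\hbar\to a$ and $X_{a_\hbar}(x)/\sqrt\hbar\to z\in\RR^{2d}$. In the variable $y/\sqrt\hbar$, the function $F_{t,a_\hbar}/\hbar$ converges locally in $C^\infty$. Its limit is $\xi(a)$ plus the linear function with Hamiltonian vector $z$. Let $\mathcal W(z)$ be the corresponding Weyl translation on $L^2(\RR^{2d})$, and let $s_0$ be the rescaled Gaussian. Then
\begin{equation}\label{weyl}\langle V(\exp a_\hbar)s,s\rangle\to e^{i\xi(a)}\langle\mathcal W(z)s_0,s_0\rangle=e^{i\xi(a)-|z|^2/4}.\end{equation}
The factor $W$ of Lemma \ref{approx}(ii) does not affect this limit, since $\Vert Ws-s\Vert\to0$.

Let $\lf$ be the span of the limiting basis vectors whose eigenvalues stay bounded. For $a\in\lf$, let $a_\hbar$ be the same combination of eigenvectors, and put $z(a)=\lim X_{a_\hbar}(x)/\sqrt\hbar$. Let $a,b\in\lf$. The vector $[X_{a_\hbar},X_{b_\hbar}](x)$ is $O(|t|\sqrt\hbar)$, so (\ref{hom}) gives $q([a_\hbar,b_\hbar])\to0$. It follows that $\lf$ is a subalgebra, and that
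\[ z([a,b])=0,\qquad\xi([a,b])=\omega(z(a),z(b)).\]
Thus $\exp a\mapsto e^{i\xi(a)}\mathcal W(z(a))$ is a representation of $\exp\lf$. Let $\varrho$ be its cyclic subrepresentation generated by $s_0$.

Split $z(\lf)$ into its radical and a symplectic complement. The complement acts by a multiple of the Schr\"odinger representation. The radical has a Gaussian spectral measure, whose support contains $0$. Hence $\varrho$ weakly contains the irreducible representation attached to $\xi|_\lf$. By (K2), $\Ind_{\exp\lf}^G\varrho$ weakly contains $\pi_\xi$.

It remains to show that $\pi$ weakly contains this induced representation. Let $D$ be the product of the unbounded eigenvalues of $q^2$. For $\psi\in C_c(G)$ put
\[ v_\hbar=D^{1/4}\int\psi(g)V(g)s\,dg.\]
Expand $\langle V(h)v_\hbar,v_\hbar\rangle$ as a double integral, and substitute $g'^{-1}hg=\exp a$. Rescale each unbounded eigendirection so that $q$ equals $1$ on it. The vectors $X_a(x)$ of distinct eigendirections are orthogonal, so the rescaled directions contribute a constant Gaussian integral. By (\ref{gauss}), (\ref{weyl}) and dominated convergence,
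\[ \langle V(h)v_\hbar,v_\hbar\rangle\to c\int_\lf\int_G\overline{\psi(g')}\,\psi(h^{-1}g'\exp a)\,\langle\varrho(\exp a)s_0,s_0\rangle\,dg'\,da ,\]
locally uniformly in $h$. Up to a positive constant, this is the matrix coefficient of $\Ind\varrho$ at the vector $g\mapsto\int_\lf\psi(g\exp a)\varrho(\exp a)s_0\,da$. Such vectors generate $\Ind\varrho$.

The second estimate in (\ref{gauss}), together with (\ref{horm}), gives $\Vert(1-\Pi)v_\hbar\Vert\to0$. By Lemma \ref{pre}, $\langle U(h)\Pi v_\hbar,\Pi v_\hbar\rangle$ has the same limit as above. So each of these coefficients is a coefficient of $\pi$, which proves part (ii).

\section{The boundary models}\label{boundary}
We prove Proposition \ref{flow}. On $\HH^i$, the operators $e^{i\tau A_i/\hbar}$ converge to a continuous unitary group $e^{i\tau\mathcal D}$. By (\ref{bt}), $\mathcal M_F=\lim T(F)$ defines a representation of $C(M)$ which preserves $\HH^i$. It is supported there on $Y_i$, and satisfies
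\[ e^{i\tau\mathcal D}\mathcal M_Fe^{-i\tau\mathcal D}=\mathcal M_{F\circ\phi_i^\tau}.\]
Extend $\mathcal M$ to bounded Borel functions on $Y_i$.

Let $j\ne i$. By (A), every orbit meets $Y_j$ in a discrete set of times. The continuous function $\tau\mapsto\Vert\mathcal M_{\one_{Y_j}}e^{i\tau\mathcal D}v\Vert^2$ therefore has integral zero, so $\mathcal M_{\one_{Y_j}}=0$. Since $\lim b(A_j)=\mathcal M_{b\circ f_j}$ for continuous $b$, it follows that $P_j=\mathcal M_{\pos\circ f_j}$ on $\HH^i$.

\begin{lemma}\label{split} In case (B3), $P_i=\sigma_i(\mathcal D)$. In cases (B1) and (B2), $\HH^i$ is the orthogonal sum of two subspaces which are invariant under $e^{i\tau\mathcal D}$ and $\mathcal M$. On one of them $P_i=\pos(\mathcal D)$, and on the other $P_i=\one_{[0,\infty)}(\mathcal D)$.\end{lemma}
\begin{proof} Case (B3) is clear. Otherwise $P_i=\pos(\mathcal D)+P_0$, where $P_0$ projects onto a subspace of $\ker\mathcal D$. In case (B1), this subspace is zero or all of $\ker\mathcal D$.

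In case (B2), let $v\in\operatorname{ran}P_0$ and $v'\in\ker\mathcal D\ominus\operatorname{ran}P_0$. It suffices to show that $\langle\mathcal M_Fv,v'\rangle=0$, for then the closed span of the vectors $\mathcal M_Fv$ and its orthogonal complement are the required subspaces. Averaging along the flow, we may assume that $F$ is smooth and locally constant near $Y_i$. If $Y_i$ is connected, we are done.

Otherwise, the full symbol of $[A_i,T(F)]$ vanishes near $Y_i$. For a small fixed $c$, eigenvectors of $A_i$ with eigenvalues in $[-c,c]$ are $O(\hbar^\infty)$ outside that neighborhood \cite{Ch}. The matrix elements of $[A_i,T(F)]$ between them are thus $O(\hbar^\infty)$. Positive and non-positive eigenvalues are at least $\hbar^K$ apart, and $\dim\HH_\hbar=O(\hbar^{-1})$. Hence $(1-P_i)E_i(c)T(F)E_i(c)P_i=O(\hbar^\infty)$, which proves the claim.\end{proof}

\emph{Upper bound.} Restrict to a separable invariant subspace $\KK$ on which $P_i=\sigma(\mathcal D)$, with $\sigma$ as in Lemma \ref{split}. On $L^2(\RR,d\tau;\KK)$, consider the operators $\mathcal D-i\partial_\tau$ and $\mathcal M_F$. Conjugation by $e^{i\tau\mathcal D}$ turns them into $-i\partial_\tau$ and $\mathcal M_{F\circ\phi_i^\tau}$. This is a direct integral of boundary models. On the other hand, the Fourier transform in $\tau$ turns them into the direct integral over $\theta\in\RR$ of $\mathcal D+\theta$ and $\mathcal M_F$.

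So for almost every $\theta$, the norm of $w$ with $P_i$ replaced by $\sigma(\mathcal D+\theta)$ is at most $\sup_x\Vert w(Q^{i,x})\Vert$. As $\theta\to0$ from the appropriate side, $\sigma(\mathcal D+\theta)\to\sigma(\mathcal D)$ strongly. This proves the upper bound.

\emph{Lower bound.} Fix $x\in Y_i$, with orbit $O$. We first show that $\mathcal M_{\one_O}\ne0$ on $\HH^i$. Choose Darboux coordinates $(p,\tau,y')$ centered at $x$, with $p=f_i$, such that the metric at $x$ is $\kappa\,dp^2+\kappa^{-1}d\tau^2+|dy'|^2$. Choose the gauge given by the primitive $p\,d\tau+\frac12\iota_{y'}\omega$. Then $\hat f_i=-i\hbar\partial_\tau$. Let $s$ be the normalization of
\[ \beta(\tau)\exp\big(-\kappa p^2/2\hbar-|y'|^2/4\hbar\big),\]
cut off in $(p,y')$, where $\beta$ is a bump function supported in $|\tau|\le\rho$.

The Gaussian factor is holomorphic for the complex structure frozen at $x$. Hence $\sqrt\hbar\Vert\bar\partial s\Vert\le C\rho+o(1)$. By (\ref{horm}), $\Vert\Pi s\Vert\ge\frac12$ for small fixed $\rho$. The adjoint of the estimate in Lemma \ref{pre} gives $A_i\Pi s=\Pi\hat f_is+O(\hbar)=O(\hbar)$. Finally, $T(F)\Pi s=\Pi Fs+O(\sqrt\hbar)\to0$ whenever $F$ vanishes on the orbit segment $|\tau|\le\rho$. Thus $(\Pi s)$ is a non-zero vector of $\HH^i$ supported on $O$.

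By Lemma \ref{split}, there is a non-zero invariant subspace supported on $O$ on which $P_i=\sigma(\mathcal D)$. Apply Mackey's imprimitivity theorem to it. If $O$ is not periodic, we obtain a multiple of $Q^{i,x}$. This settles case (B3), because $x\mapsto Q^{i,x}$ is strongly continuous and the non-periodic points are dense.

If $O$ is periodic and $\sigma_i=\pos$, we obtain a direct integral of models on $L^2(O)$ with $\mathcal D=-i\partial_\tau+\theta$. In each of them, $P_i$ is conjugate to the Cauchy--Szeg\H o projection by a multiplication operator. By Floquet decomposition, $Q^{i,x}$ is a direct integral of the same model, so the norms of $w$ agree. This completes the proof of Proposition \ref{flow}.

\section{Miscellaneous proofs}\label{misc}
\subsection{Proof of Corollary \ref{surf}}
Here $r=1$, and (B3) cannot hold. We have just seen that the boundary models have the same norms as the $Q^\gamma$, and they bound the lower limit. It remains to show that they dominate the local models.

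Let $\xi\in\Gamma$ define a local model, with $x_\nu\to x_0$. If $f_j(x_0)\ne0$, then $t_j=O(\hbar)$, so $B_j^\xi$ is a scalar with the sign of $f_j(x_0)$. At most two of the $f_j$ vanish at $x_0$. There are therefore two possibilities.

In the first, the model consists of the signs of the $f_j$ on a component of $M\setminus\bigcup Y_j$. It is a strong limit in a boundary model: take a test function supported in an arc of the boundary of this component, and multiply it by $e^{\pm iR\tau}$ with $R\to\infty$. In the second, two of the $B_j^\xi$ form a canonical pair and the others are scalars. This model is the strong limit of a boundary model under dilations about the crossing time. Norms do not increase under strong limits. \qed

\subsection{Proof of Corollary \ref{prec}}
On $S^2$ we have $T(x)=2J_x/(n+1)$, and likewise for $y,z$. Also $\{x,y\}=\kappa z$ and cyclically, for a constant $\kappa\ne0$. Put $f_l=x\cos\theta_l+y\sin\theta_l$. The data are analytic, (A) holds with $r=1$, and (B1) holds. Let $w$ be the sum of the variables, and let $S_\infty$ be the right hand side of the corollary.

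Any $\xi\in\Gamma$ is a limit of functionals $\xi_\nu$ on the step two algebra, given by
\[ \xi_\nu(e_l)=t_lf_l(x_\nu)/\hbar,\qquad\xi_\nu([e_l,e_{l'}])=t_lt_{l'}\kappa\sin(\theta_{l'}-\theta_l)\,z(x_\nu)/\hbar .\]
We may assume that $z(x_\nu)\neq0$. Then $\xi_\nu$ factors through the Heisenberg algebra, and $B_l^{\xi_\nu}$ is a positive multiple of $\cos\theta_l\,X\pm\sin\theta_l\,\Xi$. So $\Vert w(Q^{\xi_\nu})\Vert=S_\infty$. By (K1), $\pi_\xi$ is weakly contained in the ultraproduct of the $\pi_{\xi_\nu}$. The proof of Lemma \ref{lsc} gives $\Vert w(Q^\xi)\Vert\le S_\infty$. Equality holds for a pole and $t_l=\sqrt\hbar$.

Along $Y_l$, away from the poles, exactly $(K-1)/2$ of the other functions are positive. So the boundary models have norm at most $(K+1)/2$, a value attained by a scalar local model. The limit is therefore $S_\infty$.

On spin operators, $\one_{[0,\infty)}(J)=\pos(J+\frac14)$, and this shift is allowed in $A_l$. Intermediate values at zero follow by monotonicity. \qed

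\subsection{Proof of Corollary \ref{airy}}
Take $f_1=x-a$ and $f_2=z-a$. For $a>1/\sqrt2$ the circles are disjoint, and all the models commute. For $a<1/\sqrt2$ they cross transversally. Position and momentum then occur as a local model, and their commutator has norm $\frac12$ \cite{Sh1}, the largest value possible for two projections.

Let $a=1/\sqrt2$. Then (A) holds with $r=2$. Each $f_j$ is non-positive on the other circle, so the boundary models commute. Local models are scalar unless $x_\nu$ tends to the point of tangency $(a,0,a)$. In that case, put $e_3=[e_1,e_2]$. The limits $\alpha=\lim t_1^2t_2/\hbar$ and $\beta=\lim t_1t_2^2/\hbar$ are finite, since
\[ \xi([e_1,e_3])=-\kappa^2a\alpha,\qquad\xi([e_2,e_3])=\kappa^2a\beta .\]
The equation of the sphere reads $2a(f_1+f_2)+f_1^2+f_2^2+y^2=0$. Multiply it by $t_1^2t_2^2/\hbar^2$ and pass to the limit:
\[ 2a\big(\beta\xi(e_1)+\alpha\xi(e_2)\big)+\kappa^{-2}\xi(e_3)^2=0.\]
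If $\alpha=\beta=0$, the model is scalar. Otherwise this relation holds on the whole orbit. Realize $\pi_\xi$ on $L^2(\RR)$ so that $e_3$ and $\beta e_1+\alpha e_2$ act by multiplication. Then
\[ 2a(\beta B_1^\xi+\alpha B_2^\xi)=-\kappa^{-2}(B_3^\xi)^2,\qquad B_3^\xi=-i\,d\pi_\xi(e_3).\]
If one of $\alpha,\beta$ vanishes, one of the projections is zero. If neither does, then $B_1^\xi,B_3^\xi$ form a canonical pair. After rescaling, the model is $Q_1^\xi=\pos(X)$, $Q_2^\xi=\pos(-\Xi^2-X)$. It does occur, for $t_1=t_2=\hbar^{1/3}$.

The projection $Q_2^\xi$ has the Airy kernel. The norm of the commutator is the maximum of $\sqrt{\lambda(1-\lambda)}$ over the spectrum of $Q_1^\xi Q_2^\xi Q_1^\xi$. The trace of this operator is $\int_0^\infty s\,\mathrm{Ai}(s)^2ds=1/(6\sqrt3\pi)<\frac12$, so the maximum is attained at $\lambda_0$. \qed

\section{Discussion}
The lower bound coming from a local model uses only the admissibility of $t$, and $t_j=\sqrt\hbar$ is always admissible. So the commutator of two spectral projections tends to $\frac12$ in norm as soon as $\{f_1,f_2\}\ne0$ at one point of $Y_1\cap Y_2$, without (A) or (B) and in any dimension. For surfaces, this is the behavior conjectured in \cite{Sh1}.

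Two limitations of Theorem \ref{main} should be stated. First, without analyticity we determine only the upper limit, except in situations such as Corollary \ref{surf}. Second, for $d\ge2$ the theorem covers exactly sharp projections only under (B1). For a generic observable, the step has to be smoothed over a window of width comparable to $\hbar$.

Condition (B) enters only in Section \ref{boundary}. Its main role is to control the projection $P_0$, which records how the threshold separates eigenvalues at distance $o(\hbar)$ from it. A threshold lying inside a tunneling doublet should couple distant parts of $Y_i$, and we do not expect a purely classical description in that case. Whether the theorem holds for sharp projections of chaotic observables remains open.

\end{document}
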